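# Recovering an Anisotropic Electromagnetic Medium from the Radiation of Charged Particles

Claude

*Autonomous unpublished manuscript*

**Abstract.** A charged particle crossing an inhomogeneous body at constant velocity emits Cherenkov and transition radiation. We prove that this radiation determines the body. For the full Maxwell system with independent, complex, anisotropic, piecewise Lipschitz permittivity and permeability, both tensors are determined by the intensities of two polarisations, recorded at one frequency on an arbitrarily small plane screen. The particles have a single speed, and their directions may be confined to an arbitrarily small cone. Nothing is assumed about rays, birefringence or the size of the contrast, and no gauge freedom remains. For non-magnetic media we show that three phase-sensitive antennas suffice while two do not, and we prove a Lipschitz stability estimate. For causal non-magnetic media, uniqueness holds without any spatial regularity at all but countably many frequencies.

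## 1. Introduction

A charge in uniform motion does not radiate in vacuum, but in matter it may. It emits Cherenkov radiation where it outruns the waves of the medium, and transition radiation where the medium varies. Since the particle carries the source through the interior along a known line, one may hope to learn more from this radiation than from waves sent in from outside.

Kujanpää [Ku] turned this idea into an inverse problem. For systems whose principal part is the scalar wave operator of a Riemannian metric, he proved that the wave front sets of Cherenkov radiation determine the metric in a target region. In electromagnetism his theorem covers non-dispersive media with scalar wave impedance, $\mu=\alpha^2\varepsilon$, and recovers their travel time metric. A general anisotropic medium is birefringent and has no such metric. Real media are also dispersive and absorbing, and optical detectors record spectral intensities rather than singularities.

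In this article the problem is solved for general anisotropic media, from intensities at a single frequency. The proof has three parts. First, the particle's own field serves as a holographic reference and determines the phase of the radiation. Second, by reciprocity, the radiation is a weighted ray transform of the waves that a dipole on the screen would send into the medium. The weight does not depend on the medium, and inverting the transform gives the electric fields of these waves in the interior. Third, these fields determine $\varepsilon$ and $\mu$.

The model and the results are stated in this section, together with an example. Section 2 treats the direct problem, and Section 3 contains the first two parts of the argument. The main theorem is proved in Section 4 and the results on non-magnetic media in Section 5. Appendix A supplies the regularity and unique continuation results that we need.

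### 1.1. The Model

The speed of light in vacuum is $1$. Fix a frequency $\omega>0$, a speed $\beta\in(0,1)$, a bounded open convex set $W\subset\mathbb R^3$ and a compact convex set $\Omega\subset W$. The dot product is bilinear. For a matrix $M$ we put $\operatorname{Re}M=(M+M^*)/2$ and $\operatorname{Im}M=(M-M^*)/2i$.

Maxwell's equations
$$\operatorname{curl}E=i\omega\mu H,\qquad \operatorname{curl}H=-i\omega\varepsilon E+J$$
will be written for $u=(E,H)$ as
$$(\mathcal D-\omega M)u=(iJ,0),\qquad \mathcal Du=(i\operatorname{curl}H,\,-i\operatorname{curl}E),\qquad M=\operatorname{diag}(\varepsilon,\mu).\tag{1.1}$$

**Definition 1.1.** A *medium* is a matrix function $M=\operatorname{diag}(\varepsilon,\mu)$ with $\varepsilon,\mu\in L^\infty(\mathbb R^3;\mathbb C^{3\times3})$ and $M=I$ outside $\Omega$, such that

1. $\operatorname{Im}M\ge0$;
2. $\operatorname{Re}M+\lambda\operatorname{Im}M\ge cI$ for some constants $\lambda\ge0$ and $c>0$;
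3. $(\mathcal D-\omega M)u=0$ has no non-zero compactly supported $L^2$ solution.

It is *non-magnetic* if $\mu=I$.

The tensors need not be symmetric. Transparent crystals, absorbing metals and gyrotropic materials are all allowed.

**Definition 1.2.** A medium is *regular* if there is a connected open set $\mathcal G\subset\mathbb R^3$, with complement of measure zero, that has the following property. Near each point of $\mathcal G$, in suitably rotated coordinates, $M$ equals $M_+$ above and $M_-$ below the graph of a $C^1$ function, where $M_\pm$ are Lipschitz in a whole neighbourhood of the point. We write $\mathcal G_0$ for the open set, of full measure, of points in $\mathcal G$ near which $M$ is Lipschitz.

Lipschitz media are regular. So are bodies made of finitely many Lipschitz materials with smooth or polyhedral interfaces, where $\mathcal G$ is the complement of the edges. For such $M$, condition 3 follows from condition 2 by Lemma 2.3.

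A unit charge moves along $x=z+t\beta\theta$, where $\theta\in\mathbb S^2$ and $z\in\theta^\perp$. We denote this oriented line by $L=L(\theta,z)$. The Fourier transform in time of its current is
$$J_L=\theta\,e^{ia\theta\cdot x}\,\delta(x^\perp-z),\qquad a=\omega/\beta,$$
where $x^\perp$ is the projection of $x$ onto $\theta^\perp$. In vacuum this current generates a field $u_L^0$ with electric part
$$E^0_L=\frac{\kappa\,e^{ia\theta\cdot x}}{2\pi\omega}\Big(aK_1(\kappa\rho)\,\frac{x^\perp-z}{\rho}-i\kappa K_0(\kappa\rho)\,\theta\Big).\tag{1.2}$$
Here $\rho=|x^\perp-z|$, $\kappa=\sqrt{a^2-\omega^2}>0$, and $K_0,K_1$ are modified Bessel functions. In a medium the solution of (1.1) is $u_L=u^0_L+u^s_L$, where the *radiation* $u^s_L$ is outgoing. It is constructed in Section 2.2.

#### 1.1.1. The Data

Let $\Pi$ be a plane disjoint from $\overline W$, and let the *screen* $\Upsilon$ be any non-empty open subset of $\Pi$. Fix linearly independent real vectors $p_1,p_2$ tangent to $\Pi$. For each trajectory $L$ we record the two intensities
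$$|p_1\cdot E_L(y)|^2,\qquad |p_2\cdot E_L(y)|^2,\qquad y\in\Upsilon\setminus L.\tag{1.3}$$
They do not depend on the time at which the particle passes.

**Definition 1.3.** A set of directions $\Theta\subset\mathbb S^2$ is *rich* if $\Theta\setminus\mathcal C$ is infinite for every circle $\mathcal C\subset\mathbb S^2$. We write $\mathcal T(\Theta)$ for the set of trajectories that meet $W$ and have direction in $\Theta$.

Every non-empty open set is rich. So are two short arcs of different circles, and so are suitable convergent sequences.

We also consider phase-sensitive point detectors. An *antenna* is a pair $(y,p)$ with $y\in\Upsilon$ and $p\ne0$ real and tangent to $\Pi$. Its *signal* is
$$A_{y,p}(\theta,z)=p\cdot E^s_{L(\theta,z)}(y).$$

### 1.2. The Main Results

**Theorem 1.1.** *Let $M_1$ be a regular medium, let $M_2$ be any medium, and let $\Theta$ be rich. If the intensities (1.3) of the two media agree for every $L\in\mathcal T(\Theta)$, then*
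$$\varepsilon_1=\varepsilon_2\quad\text{and}\quad\mu_1=\mu_2\quad\text{almost everywhere.}$$

Only one frequency enters, so the dispersion of the medium is arbitrary. The interfaces are unknown, and $\beta$ need not exceed the Cherenkov threshold.

The remaining results concern non-magnetic media, the usual case in optics. We say that given data *determine* $\varepsilon$ if no other non-magnetic medium produces the same data.

**Theorem 1.2.** *Let $\varepsilon$ be a non-magnetic medium.*

*(a) Suppose that $\varepsilon$ is regular. Then for almost every triple of antennas and every rich $\Theta$, the three signals on $\mathcal T(\Theta)$ determine $\varepsilon$.*

*(b) Suppose that in some ball $\varepsilon$ is Lipschitz and $\operatorname{Im}\varepsilon\ge cI$ with $c>0$. Then no two antennas determine $\varepsilon$, even if all trajectories are used. If $\Theta$ is not rich, no three signals on $\mathcal T(\Theta)$ determine $\varepsilon$.*

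Causality can replace regularity altogether.

**Definition 1.4.** Let $\mathcal I\subset(0,\infty)$ be an open interval. A *causal family* is a holomorphic $L^\infty$-valued function $\omega\mapsto\varepsilon(\cdot,\omega)$ on a neighbourhood of $\{\operatorname{Im}\omega>0\}\cup\mathcal I$, equal to $I$ outside $\Omega$, which is a non-magnetic medium at every $\omega\in\mathcal I$ and satisfies
$$\operatorname{Im}(\omega\varepsilon)\ge(\operatorname{Im}\omega)I\quad\text{for }\operatorname{Im}\omega>0,\qquad \lim_{\tau\to\infty}\tau\|\varepsilon(\cdot,i\tau)-I\|_{L^\infty}=0.$$

Examples are the Drude–Lorentz laws $\varepsilon=I+\sum_{k=1}^nf_k/(\omega_k^2-\omega^2-i\gamma_k\omega)$. Here the matrices $f_k(x)\ge0$, supported in $\Omega$, and the functions $\omega_k(x)\geq0$ and $\gamma_k(x)\ge\gamma_0>0$ need only be bounded and measurable.

**Theorem 1.3.** *Let $\varepsilon$ be a causal family and let $y_1\ne y_2$ be any two points of $\Upsilon$. There is a countable set $\mathcal N\subset\mathcal I$ such that the following holds for every $\omega\in\mathcal I\setminus\mathcal N$ and every rich $\Theta$. The signals of the three antennas $(y_1,p_1)$, $(y_1,p_2)$, $(y_2,p_1)$ on $\mathcal T(\Theta)$ at frequency $\omega$ determine $\varepsilon(\cdot,\omega)$. So do the intensities (1.3).*

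Finally, with phases and all directions the problem is stable. Put $\|A\|_{5/2}^2=\int_{\mathbb S^2}\|A(\theta,\cdot)\|^2_{H^{5/2}(\theta^\perp)}\,d\theta$.

**Theorem 1.4.** *Let $\varepsilon_1$ be a non-magnetic medium that is Lipschitz on $\mathbb R^3$. There are finitely many antennas and a constant $C$ such that, for every non-magnetic medium $\varepsilon_2$, the signals $A_{j,m}$ of the $m$-th antenna in the medium $\varepsilon_j$ satisfy*
$$\|\varepsilon_1-\varepsilon_2\|_{L^2}\le C\,(1+\|\varepsilon_2\|_{L^\infty})\sum_m\|A_{1,m}-A_{2,m}\|_{5/2}.$$
*The right-hand side is finite if $\varepsilon_2$ is also Lipschitz.*

**Remark 1.1.** Our data differ from those of [Ku], which consist of wave front sets only and give a local result, using particles through the target region alone. We use trajectories through all of $W$. No stability is claimed for the phaseless data. We also do not decide whether directions on a single circle suffice in Theorem 1.1, where infinitely many detectors are available.

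### 1.3. Background and Previous Work

Apart from [Ku], we know of no published uniqueness theorem for an anisotropic medium probed by moving charges. For waves sent from outside, uniqueness was proved for isotropic media in [OPS]. Kenig, Salo and Uhlmann [KSU] treated tensors in the conformal class of a known admissible metric. Kurylev, Lassas and Somersalo [KLS] treated scalar wave impedance in the time domain. For independent tensors, see [HT] on boundary determination and [Da] on the information contained in the Fresnel surface. A solution of the smooth anisotropic Calderón problem, the static counterpart, was recently announced in [OA]; we do not use it. With exterior sources an unknown anisotropy can at best be recovered up to a change of coordinates.

Tomography with electron beams is an active subject in physics [HTH, At]. That the emitted field is a line integral of the Green tensor is standard there [GA], and a Radon-type algorithm for vector near fields is proposed in [NF]. These works concern the imaging of optical fields, and the idea of inverting such a transform belongs to them. Our Lemma 3.2 identifies the sets of directions for which the transform is injective. It is a vector-valued relative of the theorem that infinitely many X-ray directions determine a compactly supported function [SSW].

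The phase recovery in Lemma 3.1 adapts Novikov's holographic argument [No] from a plane reference wave to the exponentially decaying field (1.2). Recovering coefficients from interior solutions by Runge approximation goes back to work on hybrid imaging, in particular Bal and Uhlmann [BU] and, for Maxwell's equations with known $\mu$ and given interior magnetic fields, Guo and Bal [GB]. Here both tensors are unknown and discontinuous, and only the electric field is available.

### 1.4. Illustrative Example

Let $F$ be a diffeomorphism of $\mathbb R^3$ equal to the identity outside $\Omega$, and set
$$\varepsilon=\mu=\frac{DF\,DF^T}{\det DF}\circ F^{-1}.$$
The fields in this medium are push-forwards of vacuum fields. No experiment with sources and detectors outside $\Omega$ can distinguish it from vacuum, at any frequency. In the vacuum coordinates, however, a particle follows the curve $F^{-1}(L)$, so it is accelerated and may radiate. Zhang and Wu [ZW] used this observation to detect a spherical cloak. Theorem 1.1 shows that the radiation identifies every medium of this kind. With $M_1=I$ it also shows that every medium other than vacuum, however rough, makes some particle in $\mathcal T(\Theta)$ radiate.

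## 2. Preliminaries

### 2.1. Outgoing Waves

A field is *outgoing* if, outside a ball, its Cartesian components solve $(\Delta+\omega^2)w=0$ and satisfy the Sommerfeld radiation condition. We use three standard facts [CK, Wi].

* An outgoing solution of the Helmholtz equation in all of $\mathbb R^3$ is zero.
* An outgoing scalar solution has the Atkinson–Wilcox expansion $w(r\sigma)=e^{i\omega r}\sum_{n\ge1}w_n(\sigma)r^{-n}$, absolutely convergent for all $\sigma\in\mathbb S^2$ and $r\ge r_0$.
* An outgoing solution of the vacuum Maxwell equations whose flux $\operatorname{Re}\oint(E\times\overline H)\cdot\nu$ through a large sphere is non-positive vanishes outside that sphere.

Put
$$\Phi(x)=\frac{e^{i\omega|x|}}{4\pi|x|},\qquad \mathcal L=\mathcal D+\omega+\omega^{-1}\nabla\operatorname{div},\qquad R_0f=\mathcal L\,\Phi*f,$$
where $\nabla\operatorname{div}$ acts on $E$ and $H$ separately. Since $(\mathcal D-\omega)\mathcal L=-\Delta-\omega^2$, the field $R_0f$ is the outgoing solution of $(\mathcal D-\omega)u=f$ for compactly supported $f$. By the Calderón–Zygmund theorem, $R_0$ is bounded on $L^q(W)$ for $1<q<\infty$.

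We use the bilinear pairing
$$\langle(E,H),(E',H')\rangle=\int(E\cdot E'-H\cdot H')\,dx.$$
The operators $\mathcal D$, $\mathcal L$ and $R_0$ are symmetric for it, and the transpose of $M$ is $M^T$.

### 2.2. The Direct Problem

**Lemma 2.1.** *If $M$ is a medium, the operators $T=I-\omega R_0(M-I)$ and $T'=I-\omega R_0(M^T-I)$ are invertible on $L^q(W)$ for all $q$ near $2$.*

*Proof.* Let $Q$ be the orthogonal projection of $L^2(\mathbb R^3;\mathbb C^6)$ onto pairs of gradients. On $L^2(W)$ the operator $\omega R_0$ equals the compression of $-Q$ plus a compact operator.

The operator $S=I+Q(M-I)=(I-Q)+QM$ is triangular with respect to $\ker Q\oplus\operatorname{ran}Q$. Its diagonal block $QMQ$ is invertible by condition 2 and the Lax–Milgram lemma, so $S$ is invertible. As $S$ is the identity on functions vanishing in $W$, its compression to $L^2(W)$ is invertible as well. Hence $T$ is Fredholm of index zero.

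If $Tu=0$, then $u=\omega R_0(M-I)u$ extends to an outgoing solution of $(\mathcal D-\omega M)u=0$. Its flux through a large sphere is $-\omega\int(\operatorname{Im}M)u\cdot\bar u\le0$. So $u$ has compact support, and $u=0$ by condition 3.

Thus $T$ and its transpose $I-\omega(M^T-I)R_0$ are invertible on $L^2(W)$. So is $T'$, because $I-XY$ and $I-YX$ are invertible simultaneously. Finally, by Šneĭberg's theorem [Sn], an operator that is bounded on $L^q$ for all $1<q<\infty$ and invertible on $L^2$ is invertible on $L^q$ for $q$ near $2$. ∎

Conversely, invertibility of $T$ implies condition 3. That condition is therefore stable under perturbations that are small in $L^\infty$.

For $f\in L^2(W)$ let $R_Mf$ be the outgoing solution of $(\mathcal D-\omega M)u=f$. It equals $T^{-1}R_0f$ in $W$, so $R_M$ is bounded on $L^2(W)$. The same holds for $R_{M^T}$.

The vacuum field of the particle is
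$$u^0_L=\mathcal L(i\theta\psi_L,0),\qquad \psi_L=(2\pi)^{-1}e^{ia\theta\cdot x}K_0(\kappa\rho),\tag{2.1}$$
which gives (1.2). It is $O(1/\rho)$ near $L$, and so belongs to $L^q(W)$ for $q<2$. Fix $q<2$ such that Lemma 2.1 applies to $q$ and to its conjugate exponent $q'$. We define $u_L=T^{-1}u_L^0$ in $W$ and
$$u^s_L=\omega R_0(M-I)u_L\quad\text{in }\mathbb R^3.$$
Since $u_L^0\in L^q(W)$ depends continuously on $z$, this is also the limit of the fields of beams of shrinking width.

### 2.3. Test Waves

For an antenna $(y,p)$ let $v^0=R_0(p\delta_y,0)$ be the vacuum dipole field. The *test wave* $v=v_{y,p}=T'^{-1}v^0\in L^{q'}(W)$ satisfies
$$v=v^0+R_0G,\qquad G=\omega(M^T-I)v,\qquad(\mathcal D-\omega M^T)v=0\ \text{ in }W.\tag{2.2}$$

Suppose that $u=u^0+u^s$ in $W$, with $u^0\in L^q(W)$ and $u^s=\omega R_0(M-I)u$. Then
$$p\cdot E^s(y)=\langle\omega(M-I)u,v^0\rangle=\langle\omega(M-I)u,\,v-R_0G\rangle=\langle u,G\rangle-\langle u^s,G\rangle=\langle u^0,G\rangle.$$
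Taking $u^0=u_L^0$ and $u^0=R_0f$ gives the reciprocity relations
$$A_{y,p}(\theta,z)=\langle u^0_{L(\theta,z)},G\rangle,\qquad\quad p\cdot E(y)=\langle f,v_{y,p}\rangle\ \text{ for }(E,H)=R_Mf.\tag{2.3}$$

### 2.4. Regularity and Unique Continuation

The next two lemmas apply to both $M$ and $M^T$, and use only condition 2 of Definition 1.1. They are proved in Appendix A. We write $B_r$ for the ball of radius $r$ about the origin.

**Lemma 2.2.** *Let $M$ be Lipschitz near $x_0$. There is $C$ such that for small $r$, every $L^2$ solution of $(\mathcal D-\omega M)u=0$ in $x_0+B_r$ satisfies*
$$\|u(x_0+r\,\cdot)\|_{W^{1,6}(B_{1/2})}\le C\|u(x_0+r\,\cdot)\|_{L^2(B_1)}.$$
*In particular, solutions are Hölder continuous.*

**Lemma 2.3.** *Let $M$ be as in Definition 1.2 and let $\mathcal O\subset\mathcal G$ be open and connected. An $L^2_{\rm loc}$ solution of $(\mathcal D-\omega M)u=0$ in $\mathcal O$ that vanishes on a non-empty open set vanishes in $\mathcal O$.*

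## 3. From Radiation to Interior Fields

The objective of this section is Proposition 3.1. No regularity of the medium is needed. We begin with the phase.

**Lemma 3.1.** *Let $L\not\subset\Pi$, and let $p\neq0$ be real and tangent to $\Pi$. Let $w_1,w_2$ be outgoing solutions of the Helmholtz equation in $\mathbb R^3\setminus\Omega$. If*
$$|p\cdot E_L^0+w_1|=|p\cdot E^0_L+w_2|\quad\text{on }\Upsilon\setminus L,$$
*then $w_1=w_2$ on $\Pi$.*

*Proof.* The squares of both sides are real-analytic on the connected set $\Pi\setminus L$, so they agree there. Place the origin in $\Pi$. Let $\sigma$ be a unit vector in $\Pi$ with
$$\sigma\ne\pm\theta,\qquad p\cdot\sigma\ne0,\qquad a\,\theta\cdot\sigma\ne\omega.$$
This excludes only finitely many $\sigma$. By (1.2), as $r\to\infty$,
$$w_0(r):=p\cdot E_L^0(r\sigma)=e^{iar\theta\cdot\sigma}\,b(r)\,(\gamma+o(1)),\qquad \gamma=a\,\frac{p\cdot\sigma^\perp}{|\sigma^\perp|}-i\kappa\,p\cdot\theta,$$
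where $b(r)>0$ decays exponentially. We have $\gamma\ne0$, because $p\cdot\theta=0$ implies $p\cdot\sigma^\perp=p\cdot\sigma\ne0$.

Write $w_j(r\sigma)=e^{i\omega r}f_j(r)$, where $f_j$ is a convergent power series in $1/r$. Then
$$|f_1|^2-|f_2|^2=-2\operatorname{Re}\big(\overline{w_0}\,e^{i\omega r}(f_1-f_2)\big).$$
The left side is a convergent power series in $1/r$, and the right side decays exponentially. So both vanish identically for large $r$.

If $f_1\neq f_2$, then $f_1-f_2=c\,r^{-n}(1+o(1))$ for some $n$ and some $c\ne0$. Dividing by $b(r)r^{-n}$ gives
$$\operatorname{Re}\big(\bar\gamma c\,e^{i(\omega-a\theta\cdot\sigma)r}\big)\to0,$$
which is impossible since $\omega\ne a\theta\cdot\sigma$. Thus $w_1=w_2$ on $\Pi$ outside a disc, and hence on $\Pi$ by analyticity. ∎

For $\theta\in\mathbb S^2$ let $P_\theta=\{\xi\in\mathbb R^3:\theta\cdot\xi=a\}$.

**Lemma 3.2.** *Let $\Theta$ be rich and let $N:\mathbb R^3\to\mathbb C^3$ be real-analytic. If $\theta\cdot N=0$ on $P_\theta$ for every $\theta\in\Theta$, then $N=0$.*

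*Proof.* We use the following fact. A real-analytic function on $\mathbb R^d$ is zero if it vanishes on infinitely many distinct hyperplanes that meet a fixed ball. Indeed, a subsequence of the hyperplanes converges, and almost every line meets that subsequence in a convergent sequence of distinct points.

Choose distinct $\theta_n\in\Theta$ converging to some $\theta_*$. If a circle contains infinitely many of them, call it $\mathcal C$ and keep only those terms. Otherwise let $\mathcal C$ be any circle. In both cases every circle other than $\mathcal C$ contains only finitely many $\theta_n$.

Fix $\theta\in\Theta\setminus\mathcal C$ with $\theta\ne\pm\theta_*$. Every circle through $\theta$ contains only finitely many $\theta_n$. In particular, $\theta,\theta_m,\theta_*$ are linearly independent for large $m$. Fix such an $m$ and put $\ell_m=P_\theta\cap P_{\theta_m}$.

For large $n$ the vectors $\theta,\theta_m,\theta_n$ are independent. So $\ell_m$ meets $P_{\theta_n}$ in a single point $\xi_n$, and $N(\xi_n)=0$. The sequence $\xi_n$ converges. It takes each value $\xi$ only finitely often, because $\xi_n=\xi$ places $\theta_n$ on the circle $\{\theta':\theta'\cdot\xi=a\}$, which passes through $\theta$. Therefore $N=0$ on $\ell_m$.

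The lines $\ell_m$ converge to $P_\theta\cap P_{\theta_*}$. Each line $\ell$ occurs only finitely often, because $\ell_m=\ell$ places $\theta_m$ on the great circle orthogonal to $\ell$, which passes through $\theta$. Hence $N=0$ on $P_\theta$.

As $\Theta$ is rich, there are infinitely many choices of $\theta$. All the planes $P_\theta$ touch the sphere $|\xi|=a$, so $N=0$. ∎

We use the Fourier transform $\hat g(\xi)=\int e^{i\xi\cdot x}g(x)\,dx$.

**Proposition 3.1.** *Let $\Theta$ be rich. If an antenna has the same signal on $\mathcal T(\Theta)$ in two media, then its two test waves have the same electric part in $W$.*

*Proof.* Consider first one medium. Let $n$ be the electric part of $\mathcal LG$, with $G$ as in (2.2). It is a compactly supported distribution, so $N=\hat n$ is entire. The electric part of $v-v^0$ is $\Phi*n$.

Let $\eta\in\theta^\perp$ and $\xi=\eta+a\theta$. From (2.1),
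$$\int_{\theta^\perp}e^{i\eta\cdot z}\psi_{L(\theta,z)}(x)\,dz=\frac{e^{i\xi\cdot x}}{|\eta|^2+\kappa^2}=\frac{e^{i\xi\cdot x}}{|\xi|^2-\omega^2}.$$
The integral $\int|u^0_{L(\theta,z)}(x)|\,dz$ is finite and independent of $x$. So (2.3), Fubini's theorem and the symmetry of $\mathcal L$ give
$$\int_{\theta^\perp}e^{i\eta\cdot z}A_{y,p}(\theta,z)\,dz=\frac{i\,\theta\cdot N(\xi)}{|\xi|^2-\omega^2},\qquad \xi=\eta+a\theta.\tag{3.1}$$

By (2.3), $A_{y,p}(\theta,\cdot)$ is continuous, and it is real-analytic outside the projection of $\Omega$ to $\theta^\perp$. That exterior region is connected and meets the projection of $W$. Hence the two signals agree for all $z\in\theta^\perp$ when $\theta\in\Theta$. By (3.1) and Lemma 3.2 we get $N_1=N_2$. Thus $n_1=n_2$, and the claim follows. ∎

## 4. Proof of Theorem 1.1

We first show that test waves are plentiful in a regular medium $M$, and then compare the two media. Let $\mathcal V$ be the linear span of the test waves of all antennas.

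**Lemma 4.1.** *Let $M$ be regular and let $B$ be a ball with $\overline B\subset\mathcal G\cap W$.*

*(a) If $f\in L^2(B)$ and $\langle f,v\rangle=0$ for all $v\in\mathcal V$, then $R_Mf=0$ outside $\overline B$.*

*(b) Every $L^2$ solution of $(\mathcal D-\omega M^T)v=0$ in a neighbourhood of $\overline B$ is a limit in $L^2(B)$ of elements of $\mathcal V$.*

*Proof.* (a) Let $u=(E,H)=R_Mf$, and take coordinates with $\Pi=\{x_3=0\}$ and $\overline W\subset\{x_3<0\}$. By (2.3), the tangential components of $E$ vanish on $\Upsilon$, and hence on $\Pi$. Their odd reflections from $\{x_3>0\}$ are outgoing solutions in all of $\mathbb R^3$, so they are zero.

In $\{x_3>0\}$ the equation $\operatorname{div}E=0$ now says that the third component of $E$ is independent of $x_3$. It decays, so it vanishes too. Thus $u=0$ in a half-space. The set $\mathcal G\setminus\overline B$ is connected, and Lemma 2.3 applies.

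(b) Let $f\in L^2(B)$ annihilate $\mathcal V$, and put $u=R_Mf$. Let $\chi$ be a cut-off function that equals $1$ near $\overline B$ and is supported where $v$ is a solution. By (a),
$$\langle f,v\rangle=\langle(\mathcal D-\omega M)u,\chi v\rangle=\langle u,(\mathcal D-\omega M^T)(\chi v)\rangle=0.$$
The Hahn–Banach theorem finishes the proof. ∎

**Lemma 4.2.** *Let $M$ be regular and $x_0\in\mathcal G_0\cap W$. Let $X$ be a pair of polynomial gradient fields such that both parts of $M^T(x_0)X$ are divergence free. Then there are $v_r\in\mathcal V$ such that, as $r\to0$,*
$$v_r(x_0+r\,\cdot)\to X\quad\text{in }L^2(B_1)\text{ and uniformly on }B_{1/2}.$$
*In particular, $\{v(x_0):v\in\mathcal V\}=\mathbb C^6$.*

*Proof.* Choose a polynomial field $Z$ with $\mathcal DZ=M^T(x_0)X$, and set
$$\tilde v(x)=(X+\omega rZ)\big((x-x_0)/r\big).$$
Since $\mathcal DX=0$, we have
$$(\mathcal D-\omega M^T)\tilde v=\omega\big(M^T(x_0)-M^T\big)X-\omega^2rM^TZ=O(r)\quad\text{in }x_0+B_{2r}.$$
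Let $f$ be this residual, cut off to $x_0+B_{2r}$. Then $\tilde v-R_{M^T}f$ is an exact solution in that ball, and $\|R_{M^T}f\|_{L^2(W)}=O(r^{5/2})$. By Lemma 4.1(b), choose $v_r\in\mathcal V$ within $r^{5/2}$ of this solution in $L^2(x_0+B_r)$.

After rescaling, the distance from $X$ in $L^2(B_1)$ is $O(r)$. Lemma 2.2 gives equicontinuity on $B_{1/2}$, and hence uniform convergence. For the last claim take $X$ constant. ∎

*Proof of Theorem 1.1.* No trajectory in $\mathcal T(\Theta)$ lies in $\Pi$. By Lemma 3.1 and linearity in $p$, every antenna has the same signal in both media. By Proposition 3.1, corresponding test waves have the same electric part.

Let $\mathcal V$, $\mathcal G$ and $\mathcal G_0$ refer to $M_1$, and put $\Gamma=(\mu_2^T)^{-1}\mu_1^T\in L^\infty$. If $(E,H)\in\mathcal V$, the equation for $\operatorname{curl}E$ shows that the corresponding wave in the second medium is $(E,\Gamma H)$. Therefore
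$$\operatorname{curl}H=-i\omega\varepsilon_1^TE,\qquad \operatorname{curl}(\Gamma H)=-i\omega\varepsilon_2^TE\qquad\text{in }W,\ \text{for all }(E,H)\in\mathcal V.\tag{4.1}$$

*Step 1: $\Gamma$ is scalar.* Let $x_0\in\mathcal G_0\cap W$ be a Lebesgue point of $\Gamma$, and write $\Gamma_0=\Gamma(x_0)$ and $\mu_0=\mu_1(x_0)$. Let $S$ be a symmetric matrix with $\operatorname{tr}(\mu_0S)=0$. Apply Lemma 4.2 to $X=(0,Sx)$ and rescale the second equation in (4.1). Its right side becomes $O(r)$, so in the limit $\operatorname{curl}(\Gamma_0Sx)=0$. That is, $\Gamma_0S$ is symmetric.

Consequently, for each antisymmetric matrix $Y$, the functional $S\mapsto\operatorname{tr}(Y\Gamma_0S)$ on symmetric matrices is a multiple of $S\mapsto\operatorname{tr}(\mu_0S)$. Taking $S=xx^T$ and letting $Y$ vary, we obtain
$$\Gamma_0x\times x=(x\cdot\mu_0x)\,b$$
for a fixed vector $b\in\mathbb C^3$. The dot product with $x$ gives $(x\cdot\mu_0x)(b\cdot x)=0$. Since $x\cdot\mu_0x\ne0$ for real $x\ne0$, we get $b=0$. So every $x$ is an eigenvector of $\Gamma_0$. Hence $\Gamma=hI$ almost everywhere, where $h\in L^\infty$ and $h=1$ outside $\Omega$.

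*Step 2: $h$ is locally constant in $\mathcal G_0$.* Let $x_0\in\mathcal G_0\cap W$. By Lemma 4.2 there are three elements of $\mathcal V$ whose magnetic parts $H^k$ form a basis at each point near $x_0$. By Lemma 2.2, each coordinate vector can be written there as $e_j=\sum_kb_kH^k$ with $b_k\in W^{1,6}$. Then (4.1) gives
$$\operatorname{curl}(he_j)=\sum_k\big(\nabla b_k\times hH^k+b_k\operatorname{curl}(hH^k)\big)\in L^6 .$$
Thus $h\in W^{1,6}$ near $x_0$, and (4.1) becomes
$$\nabla h\times H=-i\omega(\varepsilon_2^T-h\varepsilon_1^T)E.$$
Apply this to six elements of $\mathcal V$ whose values form a basis of $\mathbb C^6$ near $x_0$. It follows that $\nabla h=0$ and $\varepsilon_2=h\varepsilon_1$ there. In particular, $\varepsilon_2=h\varepsilon_1$ almost everywhere.

*Step 3: $h$ does not jump.* Let $x_0\in(\mathcal G\setminus\mathcal G_0)\cap W$. Choose a small cylinder $\mathcal O\subset\mathcal G\cap W$ about $x_0$ that the interface cuts into two connected parts $\mathcal O_\pm\subset\mathcal G_0$. By Step 2, $h$ equals a constant $h_\pm$ in $\mathcal O_\pm$. Suppose that $h_+\ne h_-$.

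By (4.1) and Step 2, $\operatorname{curl}(hH)=h\operatorname{curl}H$. Writing $1_+$ for the indicator function of $\mathcal O_+$, we deduce that $\operatorname{curl}(1_+H)=1_+\operatorname{curl}H$ in $\mathcal O$.

Take a ball $B$ about $x_0$ with $\overline B\subset\mathcal O$. Choose $\phi\in C_c^\infty(B;\mathbb C^3)$ whose tangential part on the interface is not zero, and put
$$f=1_+(\mathcal D-\omega M_1)(\phi,0).$$
For every $v=(E,H)\in\mathcal V$,
$$\langle f,v\rangle=i\int_{\mathcal O_+}(H\cdot\operatorname{curl}\phi-\phi\cdot\operatorname{curl}H)\,dx=0.$$
By Lemma 4.1(a), $u=R_{M_1}f$ vanishes outside $\overline B$. Lemma 2.3, applied to $u$ in $\mathcal O_-$ and to $u-(\phi,0)$ in $\mathcal O_+$, now gives $u=1_+(\phi,0)$ in $\mathcal O$. But $\mathcal Du\in L^2(\mathcal O)$, whereas $\operatorname{curl}(1_+\phi)$ contains a non-zero surface measure. This contradiction shows that $h_+=h_-$.

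So $h$ is locally constant on the connected set $\mathcal G$, and it equals $1$ outside $\Omega$. Hence $h=1$ almost everywhere. This gives $\mu_1=\mu_2$ and $\varepsilon_1=\varepsilon_2$. ∎

## 5. Proofs of Theorems 1.2–1.4

Throughout this section $\mu=I$. We write $E_m$ for the electric part of the test wave of the $m$-th antenna. It satisfies
$$\operatorname{curl}\operatorname{curl}E_m=\omega^2\varepsilon^TE_m\quad\text{in }W.$$
Together with Proposition 3.1, this yields the following criterion.

> $(*)$ If $\det(E_1,E_2,E_3)\ne0$ almost everywhere in $W$ and $\Theta$ is rich, then the three signals on $\mathcal T(\Theta)$ determine $\varepsilon$.

*Proof of Theorem 1.2.* (a) Fix $x\in\mathcal G_0\cap W$. The dipole field $v^0\in L^2(W)$ depends real-analytically on $y\in\Pi$ and linearly on $p$. By Lemmas 2.1 and 2.2, so does $v_{y,p}(x)$. Hence $\det(E_1,E_2,E_3)(x)$ is a real-analytic function of the three antennas. By Lemma 4.2 it is not identically zero, so it is non-zero for almost every triple. Fubini's theorem and $(*)$ prove the claim.

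(b) Let $B$ be the given ball. For two antennas, choose a measurable unit vector field $\nu$ on $B$ with $\nu\cdot E_1=\nu\cdot E_2=0$. For small $\delta>0$,
$$\tilde\varepsilon=\varepsilon+\delta1_B\,\nu\nu^T$$
is a medium. It has the same two test waves and the same $G$ in (2.2), and hence the same signals. The same construction works for three antennas if their determinant vanishes throughout $B$.

Otherwise shrink $B$ so that the matrix $(E_1,E_2,E_3)$ is invertible on $\overline B$. If $\Theta$ is not rich, it is contained in the union of a circle $\{\theta\cdot e=b\}$, with $|e|=1$, and finitely many points $\theta_1,\dots,\theta_k$. For a non-zero $\phi\in C_c^\infty(B)$ put
$$w=\delta\,(b\nabla+iae)\prod_{j=1}^k(\theta_j\cdot\nabla+ia)\,\phi .$$
Then $w\ne0$, and $\theta\cdot\hat w=0$ on $P_\theta$ for every $\theta\in\Theta$. Let $\tilde\varepsilon=\varepsilon$ outside $B$, and define $\tilde\varepsilon$ in $B$ by
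$$\omega^2\tilde\varepsilon^T(E_1+w,E_2,E_3)=\operatorname{curl}\operatorname{curl}(E_1+w,E_2,E_3).$$
For small $\delta$ this is a medium, and its test waves have electric parts $E_1+w$, $E_2$, $E_3$. In particular, $\tilde\varepsilon\ne\varepsilon$. The function $N$ of the first antenna changes by $(|\xi|^2-\omega^2)\hat w$, and the other two do not change. By (3.1) the signals on $\mathcal T(\Theta)$ are the same. ∎

*Proof of Theorem 1.3.* We verify $(*)$ by continuing the test waves to large imaginary frequencies.

For $\operatorname{Im}\omega>0$ we have $R_0=(\mathcal D-\omega)^{-1}$, where $\mathcal D$ is self-adjoint on $L^2(\mathbb R^3)$. The operator $\mathcal D-\omega M^T$ is also invertible, since $\operatorname{Im}(\omega M^T)\ge\operatorname{Im}\omega$. So $T'$ is invertible on $L^2(W)$, with inverse $I+\omega(\mathcal D-\omega M^T)^{-1}(M^T-I)$. By Lemma 2.1, $T'$ is invertible near $\mathcal I$ as well.

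Thus the $E_m$ are holomorphic $L^2(W)$-valued functions of $\omega$ on a connected open set containing $\mathcal I$ and the upper half-plane. Their local power series converge absolutely for almost every $x$. We may therefore choose representatives such that $D(x,\omega)=\det(E_1,E_2,E_3)$ is holomorphic in $\omega$ for almost every $x$.

Let $\omega=i\tau$ with $\tau>1$, and fix an antenna $(y,p)$. Let $d(x)=\min(|x-y|,R)$, with $R$ so large that $d=|x-y|$ on $W$. The operator $e^{sd}\mathcal De^{-sd}-\mathcal D$ has norm at most $s$, and $\|R_0\|\le1/\tau$. With $s=\tau-1$, a Neumann series gives $\|e^{sd}R_0e^{-sd}\|\le1$. Since $d$ is bounded, (2.2) implies
$$\|e^{\tau d}(v-v^0)\|_{L^2(W)}\le C\tau\|\varepsilon(\cdot,i\tau)-I\|_{L^\infty}\|e^{\tau d}v\|_{L^2(W)}=o(1)\,\|e^{\tau d}v\|_{L^2(W)}.$$

The explicit field $4\pi d\,e^{\tau d}\omega^{-1}v^0$ is uniformly bounded on $W$. Its electric part converges uniformly to $Q_y(x)p$, where $Q_y(x)$ is the orthogonal projection onto $(x-y)^\perp$. Hence the electric part of $4\pi d\,e^{\tau d}\omega^{-1}v$ has the same limit in $L^2(W)$.

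Along a sequence $\tau\to\infty$, a non-zero multiple of $D(x,i\tau)$ therefore converges almost everywhere to
$$\det(Q_{y_1}p_1,Q_{y_1}p_2,Q_{y_2}p_1)=\frac{\big((x-y_1)\cdot(p_1\times p_2)\big)\,\big((y_2-y_1)\cdot Q_{y_2}(x)p_1\big)}{|x-y_1|^2}.$$
The first factor in the numerator does not vanish off $\Pi$. The second is a non-constant real-analytic function of $x\ne y_2$. So $D(x,\cdot)\not\equiv0$ for almost every $x\in W$.

Let $\mathcal N$ be the set of $\omega\in\mathcal I$ for which $Z_\omega=\{x\in W:D(x,\omega)=0\}$ has positive measure. Suppose that $\mathcal N$ is uncountable. Then some compact subinterval contains distinct frequencies $\omega_n$ with $|Z_{\omega_n}|\ge\delta>0$. The points that lie in infinitely many $Z_{\omega_n}$ form a set of measure at least $\delta$. For almost all of them $D(x,\cdot)\equiv0$, a contradiction.

Thus $\mathcal N$ is countable, and $(*)$ applies at every other frequency. The statement about intensities follows from Lemma 3.1. ∎

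*Proof of Theorem 1.4.* By Lemma 4.2 and compactness, there are finitely many antennas whose fields $E_{1,m}$ in the first medium span $\mathbb C^3$ at every point of $\Omega$. By continuity,
$$\|\varepsilon_1-\varepsilon_2\|_{L^2}\le C\sum_m\|(\varepsilon_1-\varepsilon_2)^TE_{1,m}\|_{L^2}.$$
Fix one antenna and drop the index $m$. Put
$$g=\omega(\varepsilon_1^T-I)E_1-\omega(\varepsilon_2^T-I)E_2,$$
where $E_j$ now denotes the field in the medium $\varepsilon_j$. Then $E_1-E_2$ is the electric part of $R_0(g,0)$, and
$$\omega(\varepsilon_1-\varepsilon_2)^TE_1=g-\omega(\varepsilon_2^T-I)(E_1-E_2).$$
It remains to prove that $\|g\|_{L^2}\le C\|A_1-A_2\|_{5/2}$.

We have $N_1-N_2=\omega\hat g-\omega^{-1}\xi(\xi\cdot\hat g)$. Split $\hat g$ into its parts $\hat g_\parallel$ and $\hat g_\perp$ parallel and orthogonal to $\xi$. For $|\xi|>a$, the directions with $\theta\cdot\xi=a$ form a circle. If $\varphi$ is the angle on this circle, then $d\theta\,d\eta=|\xi|^{-1}d\varphi\,d\xi$. Insert (3.1) in Plancherel's formula and integrate in $\varphi$. The cross terms vanish, and we obtain
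$$\|A_1-A_2\|_{5/2}^2=c\int_{|\xi|>a}\frac{(1+|\xi|^2-a^2)^{5/2}}{|\xi|}\left(\frac{\omega^2(1-a^2/|\xi|^2)}{2(|\xi|^2-\omega^2)^2}|\hat g_\perp|^2+\frac{a^2}{\omega^2|\xi|^2}|\hat g_\parallel|^2\right)d\xi$$
with an absolute constant $c>0$.

This is at least $c'\int_{|\xi|>2a}|\hat g|^2d\xi$. The map $g\mapsto(2\pi)^{-3/2}\hat g|_{B_{2a}}$ is compact on $L^2(\Omega)$, so it attains its norm. That norm is less than $1$ because $\hat g$ is entire. Hence $\int_{|\xi|>2a}|\hat g|^2d\xi\ge c''\|g\|^2_{L^2}$, as required.

The same formula is bounded above by $C\|g\|_{H^1}^2$. By Lemma 2.2 this is finite when both media are Lipschitz. ∎

## Appendix A. Supplemental Material for Section 2

These results are known for real symmetric tensors [EY, NW, BCT], and in various forms for complex ones [AC, GB]. We include proofs for the class used here.

*Proof of Lemma 2.2.* Rescaling replaces $\omega$ by $r\omega$ and decreases the Lipschitz constants, so it suffices to work on the unit ball. Let $(w,\gamma)$ be $(E,\varepsilon)$ or $(H,\mu)$. Then $\operatorname{div}(\gamma w)=0$.

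If $u\in L^s_{\rm loc}$ with $2\le s<\infty$, then $\operatorname{curl}w\in L^s_{\rm loc}$. So locally $w=w'+\nabla\phi$ with $w'\in W^{1,s}$, and
$$\operatorname{div}(\gamma\nabla\phi)=-\operatorname{div}(\gamma w')\in L^s.$$
After multiplication by $1-i\lambda$ this equation is strongly elliptic, with Lipschitz coefficients. The interior $W^{2,s}$ estimate [GM] gives $u\in W^{1,s}_{\rm loc}$, with a bound. Apply this first with $s=2$ and then, by the Sobolev embedding, with $s=6$. ∎

*Proof of Lemma 2.3.* Suppose first that $M$ is Lipschitz, so that $u\in H^1_{\rm loc}$. If the claim fails, a ball disjoint from $\operatorname{supp}u$ touches $\operatorname{supp}u$ at a point of $\mathcal O$. Smooth orientation-preserving changes of coordinates preserve Maxwell's equations and the hypotheses on $M$. We may therefore write $x=(x',t)$ and assume that $0\in\operatorname{supp}u\subset\{t\ge|x'|^2\}$ near the origin.

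Let $\tau\ge\Lambda\ge1$, and put
$$\varphi(t)=-\tau t+\Lambda\tau t^2/2,\qquad\|w\|_\varphi=\|e^\varphi w\|_{L^2}.$$
For $|t|\le1/(2\Lambda)$ we have $-3\tau/2\le\varphi'\le-\tau/2$. Let $\gamma$ be $\varepsilon$ or $\mu$. We claim that if $\Lambda$ is large, then
$$\Lambda\tau\|w\|_\varphi^2+\Lambda\tau^{-1}\|\nabla w\|_\varphi^2\le C\Big(\|\operatorname{curl}w\|_\varphi^2+\Big\|\sum_{k,l}\gamma_{kl}\partial_kw_l\Big\|_\varphi^2\Big)\tag{A.1}$$
for all $H^1$ vector fields $w$ supported near the origin and in $\{|t|\le1/(2\Lambda)\}$. Here $C$ is independent of $\Lambda$ and $\tau$. By density we may take $w$ smooth.

*Constant $\gamma$.* Let $P=\sum\gamma_{kl}\partial_k\partial_l$. Then
$$Pw_j=\partial_j\sum\gamma_{kl}\partial_kw_l+\sum\gamma_{kl}\partial_k(\partial_lw_j-\partial_jw_l)=\operatorname{div}f,$$
where $\|f\|_\varphi^2$ is bounded by the right side of (A.1). After a Fourier transform in $x'$,
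$$P=\gamma_{33}(\partial_t-\zeta_+)(\partial_t-\zeta_-),\qquad |\zeta_\pm|\le C|\xi'|,\qquad \pm\operatorname{Re}\zeta_\pm\ge c|\xi'|.$$
The location of the roots follows by deforming $(1-i\lambda)\gamma$ linearly to $I$. For $\zeta\in\mathbb C$ and a test function $g(t)$, integration by parts gives
$$\|(\partial_t-\zeta)g\|_\varphi^2\ge\|(\varphi'+\operatorname{Re}\zeta)g\|_\varphi^2+\Lambda\tau\|g\|_\varphi^2.\tag{A.2}$$

Take $\zeta=\zeta_-$ and $g=\gamma_{33}(\partial_t-\zeta_+)\hat w_j-\hat f_3$. Then $|(\partial_t-\zeta_-)g|\le C|\xi'||\hat f|$ and $|\varphi'+\operatorname{Re}\zeta_-|\ge c|\xi'|$. Hence
$$\|(\partial_t-\zeta_+)\hat w_j\|_\varphi\le C\|\hat f\|_\varphi .$$

Now use (A.2) with $\zeta=\zeta_+$ and $g=\hat w_j$. It bounds $\Lambda\tau\|\hat w_j\|_\varphi^2$ by $C\|\hat f\|^2_\varphi$. If $|\xi'|\ge C_1\tau$ with $C_1$ large, it also bounds $|\xi'|^2\|\hat w_j\|_\varphi^2$. In either case it bounds $\Lambda\tau^{-1}|\xi'|^2\|\hat w_j\|^2_\varphi$. The $t$-derivative is controlled through $\partial_t\hat w_j=\zeta_+\hat w_j+(\partial_t-\zeta_+)\hat w_j$. Integration in $\xi'$ proves (A.1).

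*Lipschitz $\gamma$.* We use Hörmander's localisation. Choose smooth real functions $\chi_k$ with supports of diameter $O(\tau^{-1/2})$ such that $\sum\chi_k^2=1$ and $\sum|\nabla\chi_k|^2\le C\tau$. Apply the constant coefficient estimate to $\chi_kw$, with $\gamma$ frozen at a point of $\operatorname{supp}\chi_k$, and sum over $k$. The errors are at most $C(\tau\|w\|_\varphi^2+\tau^{-1}\|\nabla w\|_\varphi^2)$, with $C$ independent of $\Lambda$. They are absorbed once $\Lambda$ is large. We fix such a $\Lambda$.

Let $\delta$ be small, and let $\chi(t)$ equal $1$ for $t\le\delta$ and $0$ for $t\ge2\delta$. Apply (A.1) to $\chi E$ and $\chi H$. Maxwell's equations and $\operatorname{div}(\varepsilon E)=\operatorname{div}(\mu H)=0$ give
$$\tau\|\chi u\|_\varphi^2\le C\|\chi u\|^2_\varphi+Ce^{2\varphi(\delta)}.$$
For $0\le t\le\delta/2$ we have $\varphi(t)-\varphi(\delta)\ge\tau\delta/4$. Letting $\tau\to\infty$ shows that $u=0$ near the origin, a contradiction.

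*Interfaces.* In the general case it suffices to show that the set of points near which $u$ vanishes is closed in $\mathcal O$. Let $x$ be a limit point of this set. If $M$ is Lipschitz near $x$, we are done. Otherwise take a small cylinder about $x$ in which both $M_+$ and $M_-$ satisfy condition 2. The field $u$ vanishes on an open part of one side of the interface, and hence on that whole side. It then solves the system in the entire cylinder with the Lipschitz coefficient of the other side. So it vanishes in the cylinder. ∎
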